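\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\operatorname{Av}}

\title[Averaging and Artin's representation]{Averaging over free generators in the crossed products from Artin's representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braid group $B_n$ and the pure braid group $P_n$ act on $C^*_r(\F_n)$ through Artin's representation, and these actions can be deformed by circle-valued cocycles. For $B_n$, Omland determined when the reduced crossed product is simple, has a unique tracial state, and generates a factor; for $P_n$ he gave a sufficient condition. We give an elementary proof of both theorems by averaging over the powers of each free generator in turn. The argument also gives a necessary and sufficient condition for $P_n$, and a short proof that $B_\infty$ and $P_\infty$ are $C^*$-simple.
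\end{abstract}

\maketitle

\section{Introduction}

Artin \cite{Artin} showed that a braid on $n$ strands is determined by the automorphism it induces on the free group $\F_n$. These automorphisms have a very particular form: they take every generator to a conjugate of a generator, and they fix the product of the generators. Omland \cite{Om} twisted the induced actions of $B_n$ and $P_n$ on $C^*_r(\F_n)$ by cocycles. His main results \cite[Theorems~4.2 and~4.4]{Om} relate simplicity, uniqueness of the trace, and factoriality of the crossed products to the values of the cocycle.

The proof in \cite{Om} computes the cocycles, passes to twisted group $C^*$-algebras, and verifies the relative Kleppner condition. It then invokes Powers' theorem on $C^*_r(\F_n)$ \cite{Powers}, Kleppner's theorem on factoriality \cite{Kle}, and the permanence results of \cite{SUT}, which rest on Kishimoto's theorem on outer actions \cite{Kis,Bed}. The later criterion \cite[Theorem~6.2]{BO} also goes through the theory of outer actions. Alternatively, one can divide the semidirect product by its center and apply the theorems of Bryder and Kennedy \cite{BK}. This requires the Furstenberg boundary, as well as the $C^*$-simplicity of the quotient (see \cite[p.~536]{Bed}).

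In this paper we show that none of these results is needed. Because generators go to conjugates of generators, the reduced-word estimate behind Powers' theorem works in the crossed product itself. Averaging over the powers of the $n$ generators therefore maps the crossed product into the algebra generated by a single unitary $V$. The group multiplies $V$ by a character, and the theorems come down to whether this character has infinite range. The proof is thus little longer than that of Powers' theorem alone. Apart from classical facts on braids and free groups, it uses only the basic properties of crossed products, and no classification of cocycles is required.

The averaging method is due to Powers \cite{Powers}. We use it in the form found in \cite[Section~VII.7]{Dav} for $C^*_r(\F_2)$; see also \cite{BCH} for averages over the powers of one element. The closest earlier work is that of Akemann and Lee \cite{AL}, who extended Powers' theorem to groups having a nonabelian normal free subgroup with trivial centralizer. Here the centralizer is infinite cyclic, as shown in \cite{Om}, and we dispose of it by the usual argument for irrational rotation algebras (cf.\ \cite[Section~VI.1]{Dav}). Our contribution is to observe that these two classical averages suffice.

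Sections~\ref{sec:braids} and~\ref{sec:prelims} collect what we need about braids and operator algebras. The two theorems are stated in Section~\ref{sec:statements}, the second in a sharper form that answers \cite[Question~4.6]{Om}, and they are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:infinite} the same averages are applied to $B_\infty$ and $P_\infty$. Full crossed products, which are the subject of the separate result \cite[Theorem~4.8]{Om} for $n=2$, are not considered.

\section{Braids as automorphisms of free groups}\label{sec:braids}

Fix an integer $n\geq 2$. The group $B_n$ has generators $s_1,\dotsc,s_{n-1}$ and relations $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$, and $s_is_j=s_js_i$ for $\lvert i-j\rvert\geq 2$. The kernel $P_n$ of the map $B_n\to S_n$, $s_i\mapsto(i,i+1)$, is generated by the braids
\[
a_{ij}=s_{j-1}\dotsm s_{i+1}s_i^2s_{i+1}^{-1}\dotsm s_{j-1}^{-1},\qquad 1\leq i<j\leq n,
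\]
and the full twist
\begin{equation}\label{eq:z}
z=(s_1\dotsm s_{n-1})^n=a_{12}(a_{13}a_{23})\dotsm(a_{1n}\dotsm a_{n-1,n})
\end{equation}
is central in $B_n$ (see \cite[Lemma~1.8.2 and Corollary~1.8.4]{Birman}).

Artin's representation is the action $\alpha$ of $B_n$ on $\F_n=\langle x_1,\dotsc,x_n\rangle$ with
\[
\alpha_{s_i}(x_i)=x_{i+1},\qquad
\alpha_{s_i}(x_{i+1})=x_{i+1}^{-1}x_ix_{i+1},\qquad
\alpha_{s_i}(x_j)=x_j\quad(j\neq i,i+1).
\]
Artin's theorem says that it is faithful (see \cite[Corollary~1.8.3]{Birman}). The formulas show that $\alpha_a$ permutes the conjugacy classes of $x_1,\dotsc,x_n$ according to the image of $a$ in $S_n$, and that it fixes
\[
w=x_1\dotsm x_n.
\]
The braid $s_1\dotsm s_{n-1}$ sends $x_i$ to $x_{i+1}$ for $i<n$. As it fixes $w$, it must send $x_n$ to $w^{-1}x_1w$. Taking the $n$th power gives
\begin{equation}\label{eq:z-action}
\alpha_z(x)=w^{-1}xw\quad\text{for all }x\in\F_n.
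\end{equation}

We write elements of $\F_n\rtimes_\alpha B_n$ as $xa$, with $axa^{-1}=\alpha_a(x)$. The next observation and its proof come from \cite[Lemma~5.2]{Om}.

\begin{lemma}\label{lem:centralizer}
An element of $\F_n\rtimes_\alpha B_n$ that commutes with $x_1,\dotsc,x_n$ is a power of $wz$.
\end{lemma}

\begin{proof}
Let $ya$ be such an element. Both $ya$ and $a$ commute with $w$, hence so does $y$. Nontrivial elements of $\F_n$ have cyclic centralizers and $w$ is not a proper power, so $y=w^m$ for some $m\in\Z$. By \eqref{eq:z-action}, $a$ then acts as $z^m$ does. Faithfulness gives $a=z^m$, and $ya=(wz)^m$.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

\subsection{Crossed products}

Let $K$ be $B_n$ or $P_n$, and put $G=\F_n\rtimes_\alpha K$. By a \emph{cocycle} for $K$ we mean an element of $Z^1(K,\operatorname{Hom}(\F_n,\T))$, that is, a map $\varphi\colon K\times\F_n\to\T$ with
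\begin{equation}\label{eq:cocycle}
\varphi(ab,x)=\varphi(a,\alpha_b(x))\varphi(b,x),\qquad
\varphi(a,xy)=\varphi(a,x)\varphi(a,y).
\end{equation}
Let $\lambda$ be the left regular representation of $\F_n$. The formula $\alpha^\varphi_a(\lambda(x))=\varphi(a,x)\lambda(\alpha_a(x))$ defines an action of $K$ on $C^*_r(\F_n)$ and on $W^*(\F_n)$, and we set
\[
A=C^*_r(\F_n)\rtimes^r_{\alpha^\varphi}K,\qquad M=W^*(\F_n)\rtimes_{\alpha^\varphi}K.
\]
Thus $A$ is a $\sigma$-weakly dense $C^*$-subalgebra of $M$. It is generated by $C^*_r(\F_n)$ and a unitary representation $a\mapsto u_a$ of $K$ satisfying
\begin{equation}\label{eq:covariance}
u_a\lambda(x)u_a^*=\varphi(a,x)\lambda(\alpha_a(x)).
\end{equation}
For $g=xa\in G$ put $u_g=\lambda(x)u_a$. Then $u_gu_h\in\T u_{gh}$, and the $u_g$ span a norm dense subspace of $A$. The canonical trace of $W^*(\F_n)$ is $\alpha^\varphi$-invariant. Composing it with the canonical expectation $M\to W^*(\F_n)$ gives a faithful normal tracial state $\tau$ on $M$, with $\tau(u_g)=0$ for $g\neq e$.

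\subsection{Ideals, traces, and the center}

For $T\in A$, let $D(T)$ be the norm closed convex hull of the conjugates of $T$ by unitaries of $A$. Note that $D(S)\subseteq D(T)$ when $S\in D(T)$. The following standard lemma holds for any $\sigma$-weakly dense unital $C^*$-subalgebra $A$ of a von~Neumann algebra $M$ with a faithful normal tracial state $\tau$.

\begin{lemma}\label{lem:dixmier}
If $\tau(T)1\in D(T)$ for all $T\in A$, then $A$ is simple, $A$ has a unique tracial state, and $M$ is a factor. If $A$ has a nonscalar central element, then all three properties fail.
\end{lemma}

\begin{proof}
Assume the first condition. A nonzero closed ideal contains a positive $T\neq0$, hence $D(T)$, hence the invertible element $\tau(T)1$. A tracial state is constant on each $D(T)$, so it equals $\tau$. If $p\neq0$ is a central projection of $M$, then the normal tracial state $\tau(p\,\cdot)/\tau(p)$ agrees with $\tau$ on $A$, and so on $M$. Evaluating at $p$ gives $\tau(p)=1$, so $p=1$.

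Under the second condition, the center of $A$ contains nonzero positive elements $S,T$ with $ST=0$. Then $\overline{SA}$ is a nonzero proper ideal, $\tau(S\,\cdot)/\tau(S)$ is a tracial state that differs from $\tau$ at $T$, and $S$ is a nonscalar central element of $M$.
\end{proof}

\section{The twisted actions of \texorpdfstring{$B_n$ and $P_n$}{Bn and Pn}}\label{sec:statements}

For a cocycle $\varphi$ for $B_n$, put
\[
\mu^\varphi=\prod_{j=1}^{n-1}\prod_{k=1}^n\varphi(s_j,x_k)=\prod_{j=1}^{n-1}\varphi(s_j,w).
\]
A number in $\T$ is \emph{nontorsion} if it is not a root of unity.

\begin{theorem}[{\cite[Theorem~4.2]{Om}}]\label{thm:B}
For every cocycle $\varphi$ for $B_n$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\mu^\varphi$ is nontorsion,
\item[(ii)] $C^*_r(\F_n)\rtimes^r_{\alpha^\varphi}B_n$ is simple,
\item[(iii)] $C^*_r(\F_n)\rtimes^r_{\alpha^\varphi}B_n$ has a unique tracial state,
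\item[(iv)] $W^*(\F_n)\rtimes_{\alpha^\varphi}B_n$ is a factor.
\end{itemize}
\end{theorem}

For a cocycle $\varphi$ for $P_n$, put
\[
\nu_k^\varphi=\prod_{1\leq i<j\leq n}\varphi(a_{ij},x_k),\qquad
\kappa_{ij}^\varphi=\prod_{k=1}^n\varphi(a_{ij},x_k)=\varphi(a_{ij},w).
\]

\begin{theorem}\label{thm:P}
For every cocycle $\varphi$ for $P_n$, these conditions are equivalent:
\begin{itemize}
\item[(i)] at least one of the numbers $\nu_k^\varphi$, $\kappa_{ij}^\varphi$ is nontorsion,
\item[(ii)] $C^*_r(\F_n)\rtimes^r_{\alpha^\varphi}P_n$ is simple,
\item[(iii)] $C^*_r(\F_n)\rtimes^r_{\alpha^\varphi}P_n$ has a unique tracial state,
\item[(iv)] $W^*(\F_n)\rtimes_{\alpha^\varphi}P_n$ is a factor.
\end{itemize}
\end{theorem}

Both proofs are postponed to Section~\ref{sec:proofs}.

In particular, (ii)--(iv) of Theorem~\ref{thm:P} hold when some $\nu_k^\varphi$ is nontorsion. For $n=2$ this is also necessary, since $\kappa_{12}^\varphi=\nu_1^\varphi\nu_2^\varphi$. Hence Theorem~\ref{thm:P} contains \cite[Theorem~4.4]{Om}. The equivalence of (i) and (iv) appears in \cite[Lemma~5.4]{Om}, in terms of Kleppner's condition. For $n\geq3$, \cite[Question~4.6]{Om} asks whether (iv) implies (ii), (iii), or that some $\nu_k^\varphi$ is nontorsion. The theorem gives the first two implications, while the third is false.

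\begin{example}
Let $n\geq3$ and let $\zeta\in\T$ be nontorsion. The abelianization of $P_n$ is free abelian on the $a_{ij}$ (see \cite[Section~1.3]{KT}). So there is a homomorphism $\ell\colon P_n\to\Z$ taking $a_{12}$ to $1$, $a_{13}$ to $-1$, and the other $a_{ij}$ to $0$. Let $d(x)$ be the exponent sum of $x_1$ in $x\in\F_n$. Since $d$ is $P_n$-invariant, $\varphi(a,x)=\zeta^{\ell(a)d(x)}$ is a cocycle. It has $\kappa_{12}^\varphi=\zeta$, although $\nu_k^\varphi=1$ for all $k$.
\end{example}

\section{Proofs via averaging}\label{sec:proofs}

We keep the notation of Section~\ref{sec:prelims}. For $h\in G$ and $N\geq1$, define a linear contraction on $A$ by
\[
\Av_N^h(T)=\frac1N\sum_{k=1}^N u_h^kTu_h^{-k}.
\]
Summing a geometric series shows that
\begin{equation}\label{eq:geometric}
\lim_{N\to\infty}\Av_N^h(T)=0\quad\text{if $u_hTu_h^*=\zeta T$ for some $\zeta\in\T\setminus\{1\}$.}
\end{equation}
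We need just one further estimate.

\begin{lemma}\label{lem:estimate}
If $g\in G$ does not commute with $x_i$, then $\lVert\Av_N^{x_i}(u_g)\rVert\leq2/\sqrt N$.
\end{lemma}

\begin{proof}
Write $gx_ig^{-1}=vx_jv^{-1}$, with $v\in\F_n$ a reduced word not ending in $x_j^{\pm1}$. Multiplying $g$ on the left by a power of $x_i$ affects neither the hypothesis nor the norm in question, so we may also assume that $v$ does not begin with $x_i^{\pm1}$. By hypothesis, $v\neq e$ or $j\neq i$. Since $x_i^kgx_i^{-k}=(x_i^kvx_j^{-k})v^{-1}g$, there are $c_k\in\T$ such that
\[
\Av_N^{x_i}(u_g)=\frac1N\Bigl(\sum_{k=1}^NT_k\Bigr)u_{v^{-1}g},
\qquad T_k=c_k\lambda(x_i^kvx_j^{-k}).
\]
The sum lies in $C^*_r(\F_n)$, so its norm can be computed on $\ell^2(\F_n)$.

Let $p_k$ be the projection onto the closed span of the reduced words whose maximal initial power of $x_i$ is $x_i^k$. Define $q_k$ in the same way from $x_j$. Each of the two families consists of mutually orthogonal projections. A word killed by $q_k$ has the form $x_j^lt$, where $l\in\Z\setminus\{k\}$ and $t$ is a reduced word not beginning with $x_j^{\pm1}$. Up to a scalar, $T_k$ sends it to $x_i^kvx_j^{l-k}t$. By the conditions on $v$, this word is reduced and its maximal initial power of $x_i$ is $x_i^k$. Hence $T_k(1-q_k)=p_kT_k(1-q_k)$, and
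\[
\sum_{k=1}^NT_k=\sum_{k=1}^Np_kT_k(1-q_k)+\Bigl(\sum_{k=1}^Nq_kT_k^*\Bigr)^*.
\]
Each sum on the right consists of $N$ contractions with mutually orthogonal ranges, so it has norm at most $\sqrt N$ by Pythagoras' theorem.
\end{proof}

\begin{lemma}\label{lem:E}
There is a linear contraction $E\colon A\to A$ with $E(u_g)=u_g$ if $u_g$ commutes with $\lambda(x_1),\dotsc,\lambda(x_n)$, and $E(u_g)=0$ otherwise. For every $T\in A$, the element $E(T)$ lies in the norm closed convex hull of $\{\lambda(x)T\lambda(x)^*:x\in\F_n\}$.
\end{lemma}

\begin{proof}
If $u_g$ commutes with $\lambda(x_i)$, then it is fixed by $\Av_N^{x_i}$. Otherwise $\Av_N^{x_i}(u_g)\to0$, by \eqref{eq:geometric} when $g$ commutes with $x_i$, and by Lemma~\ref{lem:estimate} when it does not. By density, the contractions $\Av_N^{x_i}$ converge pointwise in norm to a linear contraction $E_i$ on $A$. Each $E_i$ maps the closed convex hull in the statement into itself. Take $E=E_1\dotsm E_n$.
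\end{proof}

Now put $V=u_{wz}=\lambda(w)u_z$. By \eqref{eq:z-action} and \eqref{eq:covariance}, we have $V\lambda(x)V^*=\varphi(z,x)\lambda(x)$ for $x\in\F_n$. Every $a\in K$ commutes with $w$ and $z$, so $u_aVu_a^*=\varphi(a,w)V$. Consequently
\begin{equation}\label{eq:chi}
u_gVu_g^*=\chi(g)V\quad\text{for all }g\in G,\qquad\text{where }\chi(xa)=\overline{\varphi(z,x)}\,\varphi(a,w).
\end{equation}
As $u_gu_h\in\T u_{gh}$, the map $\chi\colon G\to\T$ is a homomorphism.

\begin{proposition}\label{prop:chi}
If $\chi$ takes a nontorsion value, then $A$ is simple, $A$ has a unique tracial state, and $M$ is a factor. Otherwise all three properties fail.
\end{proposition}

\begin{proof}
Suppose that $\chi(h)$ is nontorsion, and let $g\neq e$. By Lemmas~\ref{lem:E} and~\ref{lem:centralizer}, $E(u_g)$ is either zero or a scalar multiple of $V^m$ for some $m\neq0$. Since $\chi(h)^m\neq1$, \eqref{eq:geometric} and \eqref{eq:chi} give $\Av_N^h(E(u_g))\to0$. Also $\Av_N^h(E(1))=1$, so by linearity and density,
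\[
\lim_{N\to\infty}\Av_N^h(E(T))=\tau(T)1\quad\text{for all }T\in A.
\]
Thus $\tau(T)1\in D(E(T))\subseteq D(T)$, and Lemma~\ref{lem:dixmier} applies.

If all values of $\chi$ are torsion, then $\chi^m=1$ for some $m\geq1$, because $G$ is finitely generated. By \eqref{eq:chi}, the unitary $V^m$ is central. It is not a scalar, since $\tau(V^m)=0$. Apply Lemma~\ref{lem:dixmier} again.
\end{proof}

It remains to evaluate $\chi$ on generators of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The $x_k$ are mutually conjugate in $G$, and so are the $s_j$, by the braid relations. Hence $\chi$ takes a single value $\xi$ on the $x_k$ and a single value $\eta=\varphi(s_j,w)$ on the $s_j$. Moreover, $\chi(wz)=1$, because $V$ commutes with itself. Therefore
\[
\eta^{n-1}=\mu^\varphi\qquad\text{and}\qquad\xi^n\eta^{n(n-1)}=1.
\]
So $\xi$ and $\eta$ are both torsion if and only if $\mu^\varphi$ is torsion, and Proposition~\ref{prop:chi} finishes the proof.
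\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
A pure braid takes $x_k$ to a conjugate of $x_k$ in $\F_n$, so $\varphi(\,\cdot\,,x_k)$ is a homomorphism on $P_n$ by \eqref{eq:cocycle}. From \eqref{eq:z} and \eqref{eq:chi} we get $\chi(x_k)=\overline{\nu_k^\varphi}$ and $\chi(a_{ij})=\kappa_{ij}^\varphi$. The $x_k$ and the $a_{ij}$ generate $G$, so Proposition~\ref{prop:chi} finishes the proof.
\end{proof}

\section{Braids on infinitely many strands}\label{sec:infinite}

Let $B_\infty=\bigcup_nB_n$ and $P_\infty=\bigcup_nP_n$, with the inclusions given by $s_i\mapsto s_i$. These two groups were shown to be $C^*$-simple in \cite[Theorem~7.2]{Om}. The groups between them are treated in \cite[Example~7.4]{BO}, and much stronger properties are obtained in \cite{Om26} by means of pseudo-Anosov braids. For simplicity and uniqueness of the trace, Lemma~\ref{lem:E} is enough.

We use the classical fact that $x_i\mapsto a_{i,n+1}$, $s_j\mapsto s_j$ embeds $\F_n\rtimes_\alpha B_n$ in $B_{n+1}$ (see e.g.\ \cite{CrPa}). This embedding carries $\F_n$ into $P_{n+1}$.

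\begin{theorem}
If $\Gamma$ is a group with $P_\infty\subseteq\Gamma\subseteq B_\infty$, then $C^*_r(\Gamma)$ is simple and has a unique tracial state.
\end{theorem}

\begin{proof}
We work inside $C^*_r(B_\infty)$, with its canonical trace $\tau$. Given $T\in C^*_r(\Gamma)$ and $\varepsilon>0$, choose $n\geq2$ and $S$ in the group algebra of $B_n$ with $\lVert T-S\rVert<\varepsilon$. Apply Lemma~\ref{lem:E} with $K=B_n$ and $\varphi=1$, so that $A=C^*_r(\F_n\rtimes_\alpha B_n)\subseteq C^*_r(B_\infty)$. As $\alpha$ is faithful, no nontrivial element of $B_n$ commutes with all the $x_i$, and hence $E(S)=\tau(S)1$. So some convex combination $\Phi$ of conjugations by elements of $\F_n\subseteq\Gamma$ satisfies $\lVert\Phi(S)-\tau(S)1\rVert<\varepsilon$. Then $\lVert\Phi(T)-\tau(T)1\rVert<3\varepsilon$. Since $\varepsilon$ was arbitrary, Lemma~\ref{lem:dixmier} applies to $C^*_r(\Gamma)\subseteq W^*(\Gamma)$.
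\end{proof}

\end{document}
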